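\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfL}{\mathsf{L}}
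\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\sfX}{\mathsf{X}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}

\title[Generic Hecke modules by positivity]{Generic Hecke modules in the finite theta correspondence: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Qiu and Zou showed that the Hecke algebra module governing the theta
correspondence between two Harish-Chandra series of a finite type I dual pair
lifts to generic Hecke algebras, and they determined the specialization of the
lift at $1$. We give a short proof of their theorem in its full generality.
Kudla's formula gives a recursion for the multiplicities in the correspondence.
Since multiplicities are non-negative, the recursion reduces the theorem to the
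non-vanishing of a single value of a function in rank one. The multiplicity
formula conjectured by Aubert, Michel and Rouquier follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Throughout, $F$ is a field with $q$ elements, $\tau$ is an automorphism of $F$
with $\tau^2=1$, and $\psi$ is a non-trivial additive character of the fixed
field $F_0$. If $F=F_0$, we assume that $q$ is odd and write $\xi$ for the
character of $F^\times$ of order two. Representations and modules over $\bC$ are
finite dimensional.

Let $\epsilon=\pm1$, and let $V$ and $V'$ be non-degenerate spaces over $F$ which
are $\epsilon$-Hermitian and $(-\epsilon)$-Hermitian respectively. Their isometry
groups $\rU(V)$ and $\rU(V')$ form a type I dual pair. Put
\[
(\chi,\chi',\delta)=
\begin{cases}
(1,\,1,\,1)&\text{if }F\neq F_0,\\
(\xi^{\dim V'},\,\xi^{\dim V},\,1-\epsilon)&\text{if }F=F_0.
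\end{cases}
\]
Let $\omega_{V,V'}$ be the pull-back to $\rU(V)\times\rU(V')$ of G\'erardin's Weil
representation of $\rU(V\otimes_FV')$ attached to $\psi$
\cite[Theorems 2.4 and 3.3]{Ger}. If $F=F_0$ and the symplectic space of the pair
has dimension $2n$, we twist it by the character $(\xi\circ\det)^n$ of the
orthogonal group. This is the normalization of \cite{MQZ}.

\subsection{}\label{ss:setup}
For $i\in\bZ$, let $V_i$ be the space of dimension $\dim V+2i$ in the Witt tower
of $V$, and let $G_i=\rU(V_i)$. A term involving a space that does not exist is
understood to be zero. Primed symbols denote the same objects for $V'$, with
$\chi'$ in place of $\chi$. We write $\omega_{i,j}=\omega_{V_i,V'_j}$.

An irreducible representation of $G_0$ is \emph{theta cuspidal} if $\chi$ does not
occur in its Jacquet module for the stabilizer of an isotropic line, viewed as a
representation of $\GL_1(F)$. Fix theta cuspidal representations $\sigma$ of $G_0$
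and $\sigma'$ of $G'_0$ with $\Hom_{G_0}(\sigma,\omega_{0,0})\cong\sigma'$, and set
\[
\mu=\dim V'-\dim V-\delta/2 .
\]
Exchanging $V$ and $V'$ replaces $\delta$ by $2-\delta$ and $\mu$ by $-1-\mu$.

For $l\geq0$, let $P_l\subset G_l$ be a parabolic subgroup with Levi factor
$\GL_1(F)^l\times G_0$, and let $\sigma_l=\chi^{\boxtimes l}\boxtimes\sigma$, inflated to
$P_l$. Define
\[
I_l=\Ind_{P_l}^{G_l}\sigma_l,\qquad
\cH_l=\End_{G_l}(I_l^\vee)=\End_{G_l}(I_l)^{\mathrm{op}} .
\]
The set $\cE_l$ of irreducible constituents of $I_l$ is the Harish-Chandra series
of $\sigma$. The theta correspondence between $\cE_l$ and $\cE'_{l'}$ is encoded in
the left $\cH_l\otimes\cH'_{l'}$-module
\[
\cM_{l,l'}=\Hom_{G_l\times G'_{l'}}(I_l\boxtimes I'_{l'},\,\omega_{l,l'}).
\]
Of the relation between $\sigma$ and $\sigma'$ we use only that $\dim\cM_{0,0}=1$.
Our hypotheses are therefore symmetric in $V$ and $V'$.

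\subsection{}
Let $\sfW_l$ be the Weyl group of type $B_l$, with simple reflections
$s_1,\dots,s_{l-1},t_l$, where the $s_i$ generate the symmetric group $\sfS_l$. Let
$\varepsilon_l$ be the character of $\sfW_l$ with $s_i\mapsto1$ and $t_l\mapsto-1$. The
generic Hecke algebra $\sfH_{l,\mu}$ is the algebra over
$R=\bZ[\nu^{1/2},\nu^{-1/2}]$ generated by
$\sfT_{s_1},\dots,\sfT_{s_{l-1}},\sfT_{t_l}$, subject to the braid relations and
\[
(\sfT_{s_i}+1)(\sfT_{s_i}-\nu)=0,\qquad(\sfT_{t_l}+1)(\sfT_{t_l}-\nu^\mu)=0 .
\]
For $c>0$, the subscript $\nu=c$ denotes base change along $R\to\bC$,
$\nu^{1/2}\mapsto\sqrt c$. In particular $(\sfH_{l,\mu})_{\nu=1}=\bC[\sfW_l]$.

\begin{prop}\label{prop:hecke}
We have $\cH_l\cong(\sfH_{l,\mu})_{\nu=q}$ and
$\cH'_{l'}\cong(\sfH_{l',-1-\mu})_{\nu=q}$.
\end{prop}

We construct these isomorphisms in Section~\ref{sec:hecke} and keep them fixed.
They coincide with the ones used in \cite{MQZ}; see Remark~\ref{rem:norm}.

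\subsection{}
The purpose of this paper is to give a short proof of the following theorem
\cite[Theorem 1.3]{MQZ}. Let $l,l'\geq0$, $\sfH=\sfH_{l,\mu}$ and
$\sfH'=\sfH_{l',-1-\mu}$. We write $\Delta\sfW_k$ for the diagonal of
$\sfW_k\times\sfW_k$.

\begin{thm}[Ma--Qiu--Zou]\label{thm:main}
There exists an $\sfH\otimes_R\sfH'$-module $\sfM$, free of finite rank over $R$ and
depending only on $(\mu,l,l')$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\sfM_{\nu=q}\cong\cM_{l,l'}$ as $\cH_l\otimes\cH'_{l'}$-modules.
\item As representations of $\sfW_l\times\sfW_{l'}$,
\begin{equation}\label{eq:model}
\sfM_{\nu=1}\cong\bigoplus_{k=0}^{\min\{l,l'\}}
\Ind_{\sfW_{l-k}\times\Delta\sfW_k\times\sfW_{l'-k}}^{\sfW_l\times\sfW_{l'}}
\bigl(\varepsilon_{l-k}\boxtimes\varepsilon_k\boxtimes\varepsilon_{l'-k}\bigr).
\end{equation}
\end{enumerate}
\end{thm}

\subsection{}\label{ss:ring}
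Let $\cW_l$ be the Grothendieck group of $\sfW_l$. Induction from
$\sfW_a\times\sfW_b$ to $\sfW_{a+b}$ makes $\cW=\bigoplus_l\cW_l$ a commutative graded
ring. It has a scalar product $\inn{\ }{\ }$ for which the irreducible
representations are orthonormal. Let $\Lambda$ be the ring of symmetric functions,
identified as usual with the sum of the Grothendieck groups of the symmetric
groups, and let $h_a\in\Lambda$ be the complete symmetric function of degree $a$.
There is a classical isometric ring isomorphism \cite[\S7]{Z}
\[
\Lambda\otimes\Lambda\cong\cW,\qquad\alpha\otimes\beta\mapsto\alpha\times\beta .
\]
Here $\alpha\times1$ is inflated from the symmetric group, and the twist
$A\mapsto\overline A=A\otimes\varepsilon_l$ exchanges the two factors. Thus
$\one_a=h_a\times1$ is the trivial character of $\sfW_a$, and
$\varepsilon_a=1\times h_a$. Let $\sfX_a$ be multiplication by $h_a$ on $\Lambda$, and
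let $\sfX_a^*$ be its adjoint.

Tits' deformation theorem gives bijections $A\mapsto\pi_A$ from $\Irr(\sfW_l)$ to
$\cE_l$ and $B\mapsto\pi'_B$ from $\Irr(\sfW_{l'})$ to $\cE'_{l'}$; see
\S\ref{ss:deform}.

\begin{cor}\label{cor:AMR}
Let $A=\alpha\times\beta\in\Irr(\sfW_l)$ and $B\in\Irr(\sfW_{l'})$. The multiplicity of
$\pi_A\boxtimes\pi'_B$ in $\omega_{l,l'}$ is at most one, and equals the multiplicity
of $B$ in
\[
\sum_{k=0}^{\min\{l,l'\}}\sfX^*_{l-k}(\beta)\times\sfX_{l'-k}(\alpha).
\]
\end{cor}

For unipotent representations, Aubert, Michel and Rouquier \cite{AMR} proved this
formula for unitary pairs and conjectured it for symplectic--even orthogonal
pairs. The conjecture was proved by Pan \cite{Pan}, and the general formula by Ma,
Qiu and Zou \cite[Theorem 1.4]{MQZ}.

\subsection{}
The proof in \cite{MQZ} computes the action of every Hecke generator on an
explicit basis of $\cM_{l,l'}$, and then interpolates in $q$. We work instead with
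the multiplicities, regarded as a bilinear form $m$ on $\cW$. Kudla's formula gives
a recursion for $m$, and this recursion determines $m$ from its values on pairs
inflated from symmetric groups. Because multiplicities are non-negative, the same
recursion shows that these values vanish in positive degree as soon as they vanish
for $l,l'\leq1$. That case is settled by evaluating one function at one point.

No result proved in \cite{MQZ} is assumed. We quote the mixed model of the Weil
representation and standard facts on Weyl groups and their Hecke algebras. The
sources of the ideas used are discussed in \S\ref{ss:compare}.

\section{Preliminary: Parabolic induction and Weil representation}

\subsection{Induction and restriction}
Let $X\subset V_i$ be a totally isotropic subspace of dimension $a$, and write
$V_i=X\oplus V_{i-a}\oplus X^-$ with $X^-$ totally isotropic and dual to $X$. The
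stabilizer of $X$ is $Q=(\GL(X)\times G_{i-a})N$, where $N$ is its unipotent
radical. For representations $\pi$ of $G_{i-a}$ and $\Pi$ of $G_i$, put
\[
\ff_a\pi=\Ind_Q^{G_i}\bigl((\chi\circ\det)\boxtimes\pi\bigr),\qquad
\ee_a\Pi=\{w\in\Pi^N\mid hw=\chi(\det h)w\text{ for all }h\in\GL(X)\}.
\]
These functors are adjoint on both sides. Write $\ff=\ff_1$ and $\ee=\ee_1$. By
transitivity of induction and restriction, $I_l=\ff^l\sigma$, and there are
inclusions $\ff_a\pi\subset\ff^a\pi$ and $\ee_a\Pi\subset\ee^a\Pi$. Theta cuspidality
says that $\ee\sigma=0$.

\begin{lemma}\label{lem:mackey}
For $l\geq1$ we have $\ee I_l\cong I_{l-1}^{\oplus2l}$. Consequently
$\dim\cH_l=2^l\,l!$.
\end{lemma}

\begin{proof}
Let $\pi$ be a representation of $G_{i-1}$, and let $X\subset V_i$ be an isotropic
line. By Witt's theorem, $Q$ has at most three orbits on the isotropic lines of
$V_i$. They are represented by $X$, by $X^-$, and by an isotropic line
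$Y\subset V_{i-1}$ if there is one. We compute $\ee\ff\pi$ by Mackey's formula.

The lines $X$ and $X^-$ are stable under the Levi factor, and $z\in\GL(X)$ acts on
them by $z$ and $\tau(z)^{-1}$. Since $\chi(\tau(z)^{-1})=\chi(z)$, each contributes
$\pi$. The stabilizer of $Y$ in $N$ maps onto the unipotent radical of the
stabilizer of $X$ in $\rU(Y^\perp/Y)$, so $Y$ contributes $\ff\ee\pi$. Hence
\[
\ee\ff\pi\cong\pi\oplus\pi\oplus\ff\ee\pi .
\]
As $\ee\sigma=0$, the first claim follows by induction on $l$. Therefore
$\dim\cH_l=\dim\Hom_{G_0}(\sigma,\ee^lI_l)=2^l\,l!$.
\end{proof}

\subsection{The mixed model}\label{ss:mixed}
We recall what we need from \cite[\S\S2--3]{Ger}; the formulas are written out in
the present normalization in \cite[\S2.2]{MQZ}. A totally isotropic subspace of
$V_i\otimes V'_j$ is a subgroup of the Heisenberg group, and so acts on
$\omega_{i,j}$. We let $\Hom(X,V'_j)\cong X^-\otimes V'_j$ denote the space of
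$\tau$-semilinear maps. Then $\omega_{i,j}$ is realized on the functions
$\varphi\colon\Hom(X,V'_j)\to\omega_{i-a,j}$, and the following hold.

\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} For $(h,g,g')\in\GL(X)\times G_{i-a}\times G'_j$,
\[
\bigl((h,g,g')\varphi\bigr)(x)=\chi(\det h)\,\omega_{i-a,j}(g,g')\,\varphi(g'^{-1}xh).
\]
\item\label{W2} The group $N$ acts on each value $\varphi(x)$ separately. The
subgroup of $N$ that fixes $X^\perp$ pointwise acts on $\varphi(x)$ by a character,
which is trivial if and only if $x(X)$ is totally isotropic. In that case $u\in N$
acts on $\varphi(x)$ by the element $x\circ(u-1)|_{V_{i-a}}$ of the subgroup
$V_{i-a}\otimes x(X)$ of the Heisenberg group. Every element of this subgroup arises
from some $u$.
\item\label{W3} The vectors fixed by $X\otimes V'_j$ are the functions supported
at $0$.
\item\label{W4} Suppose that $X=Fv$ and $X^-=Fv^-$ with $\inn{v}{v^-}=1$, so that
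$\Hom(X,V'_j)=V'_j$. Define $t\in G_i$ by $v\mapsto-v^-$, $v^-\mapsto-\epsilon v$ and
$t|_{V_{i-1}}=1$. There are a constant $\gamma_j\neq0$ and an $F_0$-bilinear form
$\kappa$ on $V'_j$ such that
\[
(t\varphi)(x)=\gamma_j\,q^{-\dim V'_j/2}\sum_{y\in V'_j}\psi(\kappa(x,y))\,\varphi(y).
\]
\end{enumerate}
The same statements hold with $V$ and $V'$ exchanged.

\subsection{Kudla's formula}
We need only the $\chi\circ\det$-isotypic part of Kudla's computation of Jacquet
modules (\cite[Theorem 2.8]{Ku}, \cite[3.IV]{MVW}). This part has a short direct
proof.

\begin{prop}\label{prop:kudla}
As representations of $G_{i-a}\times G'_j$,
\[
\ee_a\,\omega_{i,j}\cong\bigoplus_{k=0}^a\ff'_k\,\omega_{i-a,j-k}.
\]
The summand with $k=0$ consists of the functions supported at $0$.
\end{prop}

\begin{proof}
For a totally isotropic subspace $Y\subset V'_j$ of dimension $k$, let
$\Omega_Y\subset\omega_{i-a,j}$ be the space fixed by $V_{i-a}\otimes Y$. Apply
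\ref{W1}--\ref{W3} to $Y$, with $V$ and $V'$ exchanged. They show that $G_{i-a}$ and
the stabilizer of $Y$ act on $\Omega_Y$ by
$(\chi'\circ\det_Y)\boxtimes\omega_{i-a,j-k}$, the unipotent radical acting trivially.

By \ref{W2}, a function $\varphi$ is $N$-fixed exactly when $\varphi(x)\in\Omega_{x(X)}$
if $x(X)$ is totally isotropic, and $\varphi(x)=0$ otherwise. By \ref{W1}, $\GL(X)$ acts
on $\varphi$ by $\chi\circ\det$ exactly when $\varphi(x)$ depends only on $x(X)$. So
$\ee_a\omega_{i,j}$ is the external direct sum of the $\Omega_Y$ with $\dim Y\leq a$.
By Witt's theorem, $G'_j$ permutes the summands with $\dim Y=k$ transitively. Their
sum is therefore $\ff'_k\omega_{i-a,j-k}$.
\end{proof}

\subsection{A computation in rank one}\label{ss:rankone}
Take $i=a=1$. From now on $N$ denotes the unipotent radical of $P_1\subset G_1$; its
order is $q^{\dim V+\delta/2}$. Put $T=\sum_{u\in N}ut\in\bC[G_1]$. Note that $t^2$ is
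the element $\epsilon$ of $\GL(X)$.

\begin{lemma}\label{lem:rankone}
We have $\gamma_j^2=\chi(\epsilon)$. Suppose that $\varphi\in\omega_{1,j}$ is supported
at $0$, that $x\in V'_j$ satisfies $\inn xx=0$, and that $\varphi(0)$ is fixed by
$V\otimes Fx$. Then
\[
(T\varphi)(x)=\gamma_j\,|N|\,q^{-\dim V'_j/2}\,\varphi(0).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be any function supported at $0$. By \ref{W4}, $t\varphi$ is constant with
value $\gamma_jq^{-\dim V'_j/2}\varphi(0)$. Applying \ref{W4} again gives
$(t^2\varphi)(0)=\gamma_j^2\varphi(0)$, and so $\gamma_j^2=\chi(\epsilon)$ by \ref{W1}. Under
the hypotheses of the lemma, \ref{W2} shows that every $u\in N$ fixes the value
$(t\varphi)(x)$. This gives the formula.
\end{proof}

\section{Hecke algebra and its parameter}\label{sec:hecke}

This section is standard Harish-Chandra theory (cf.\ \cite{HL} and
\cite[\S3]{MQZ}). We include proofs because $\sigma$ need not be cuspidal.

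\subsection{Hecke operators}\label{ss:operators}
Write $V_l=V\oplus H_1\oplus\dots\oplus H_l$, where $H_i$ is a copy of the plane
$Fv\oplus Fv^-$ of \ref{W4}, with basis $v_i,v_i^-$. Take for $P_l$ the stabilizer of
the flag $Fv_1\subset Fv_1+Fv_2\subset\cdots$. Let $U$ be its unipotent radical and
$\Av\in\bC[U]$ the averaging idempotent. Let $\dot s_i$ interchange $H_i$ and
$H_{i+1}$, and let $\dot t_l$ act as $t$ on $H_l$, both being trivial on the other
summands. These lifts satisfy the braid relations; for the relation of length four,
note that $\dot s_{l-1}\dot t_l\dot s_{l-1}$ acts only on $H_{l-1}$. So a reduced word
for $w\in\sfW_l$ defines a lift $\dot w$. It normalizes the Levi factor of $P_l$ and
leaves the homomorphism $\sigma_l$ unchanged.

The algebra $\cH_l$ is the endomorphism algebra of the functor
\[
\pi\mapsto\pi_{\sigma_l}:=\Hom_{P_l}(\sigma_l,\pi)=\Hom_{G_l}(I_l,\pi).
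\]
Let $[w]\in\cH_l$ be the endomorphism $\phi\mapsto\Av\,\dot w\,\phi$. Applied to the
canonical embedding $\sigma_l\to I_l$, it gives a non-zero map supported on
$P_l\dot wP_l$. These double cosets are distinct, so by Lemma~\ref{lem:mackey} the
elements $[w]$ form a basis of $\cH_l$.

The group $U$ is the product, in any order, of root subgroups indexed by the
positive roots of $B_l$. (The group attached to the $i$-th short root is the copy of
$N$ in $\rU(V\oplus H_i)$, which may be trivial.) Suppose that the lengths of $w$ and
$y$ add up to the length of $wy$. Then every positive root is kept positive by $w$
or by $y^{-1}$. Hence $U=(U\cap\dot w^{-1}U\dot w)(U\cap\dot yU\dot y^{-1})$, and
\begin{equation}\label{eq:braid}
[w][y]=[wy].
\end{equation}

For a simple reflection $w$, the element $\dot w$ normalizes the product of all
positive root subgroups but one. In the definition of $[w]$ it is enough to average
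over that one subgroup. Thus $|N|[t_l]$ acts as the element $T$ of the group algebra
of $\rU(V\oplus H_l)\cong G_1$. Likewise,
\[
\cT_{s_i}:=\chi(-1)\,q\,[s_i]
\]
acts as the usual Iwahori--Hecke operator of $\GL(Fv_i+Fv_{i+1})$ on the twist of
$\pi$ by $\chi\circ\det$. So $(1+\cT_{s_i})/(1+q)$ is the projection onto the
$\chi\circ\det$-isotypic part for this group. In particular
$(\cT_{s_i}+1)(\cT_{s_i}-q)=0$.

\subsection{Proof of Proposition~\ref{prop:hecke}}
The algebra $\cH_1$ has basis $1,T$, so $T^2=bT+c$ for some $b,c\in\bC$. In
$T^2=\sum_{u,u'\in N}utu't$, a term lies in $P_1$ only if $u'$ preserves $Fv^-$, that
is, only if $u'=1$. Hence $c=|N|\chi(\epsilon)$.

By Proposition~\ref{prop:kudla}, $\ee\,\omega_{1,0}=\omega_{0,0}\oplus\ff'\omega_{0,-1}$.
The second summand does not contain $\sigma'$, because $\ee'\sigma'=0$. Therefore
\begin{equation}\label{eq:M10}
\cM_{1,0}\text{ is spanned by one non-zero map, whose values are functions supported at }0.
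\end{equation}
Lemma~\ref{lem:rankone} with $x=0$ shows that $T$ acts on this line by
$\lambda=\gamma_0|N|q^{-\dim V'/2}$. So the roots of $z^2-bz-c$ are $\lambda$ and
$-c/\lambda$, and
\[
c/\lambda^2=q^{\dim V'}/|N|=q^\mu .
\]
For $l\geq1$, put $\cT_{t_l}=-\lambda^{-1}|N|[t_l]$. This element acts on
$\pi_{\sigma_l}=(\ee^{l-1}\pi)_{\sigma_1}$ as $-\lambda^{-1}T$. It therefore satisfies
$(\cT_{t_l}+1)(\cT_{t_l}-q^\mu)=0$.

By \eqref{eq:braid}, the assignments $\sfT_{s_i}\mapsto\cT_{s_i}$ and
$\sfT_{t_l}\mapsto\cT_{t_l}$ define a homomorphism $(\sfH_{l,\mu})_{\nu=q}\to\cH_l$. It
sends each standard basis element $\sfT_w$ to a non-zero multiple of $[w]$, so it is
an isomorphism. The claim for $\cH'_{l'}$ follows by symmetry. \qed

\begin{remark}\label{rem:norm}
By construction, $\cT_{t_1}$ acts by $-1$ on $\cM_{1,0}$, and $\cT'_{t_1}$ acts by $-1$
on $\cM_{0,1}$. Our generators are those of \cite[\S3.7]{MQZ}. There the same lift of
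$t_l$ and the same scalar $\lambda$ are used, while $s_i$ is lifted to an element of
$\mathrm{SL}(Fv_i+Fv_{i+1})$, which accounts for our factor $\chi(-1)$.
\end{remark}

\subsection{Deformation}\label{ss:deform}
We use two standard facts about $\sfH_{l,\mu}$.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} For each $A\in\Irr(\sfW_l)$ there is an $\sfH_{l,\mu}$-module
$\sfL_\mu(A)$, free of finite rank over $R$, with $\sfL_\mu(A)_{\nu=1}\cong A$. We take
the Specht modules of \cite{DJM}; see also \cite[\S3]{DJMa}.
\item\label{D2} (Tits' deformation theorem, \cite[Theorem 7.4.6 and \S9.1]{GP}.) The
modules $\sfL_\mu(A)_{\nu=q}$ are, without repetition, the simple modules of the
semisimple algebra $(\sfH_{l,\mu})_{\nu=q}$. If $\sfK$ is a parabolic subalgebra of
$\sfH_{l,\mu}$ and $\sfL_1,\sfL_2$ are $\sfK$-modules, free of finite rank over $R$, then
the space of homomorphisms between their specializations has the same dimension at
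$\nu=q$ and at $\nu=1$.
\end{enumerate}
Let $\pi_A\in\cE_l$ be the representation with
$(\pi_A)_{\sigma_l}\cong\sfL_\mu(A)_{\nu=q}$, and extend this notation additively to all
representations $A$ of $\sfW_l$.

For $C\in\cW$, let $C^\perp$ be the adjoint of multiplication by $C$. These operators
commute with each other. Put
\begin{equation}\label{eq:rho}
\rho_a=\Ind_{\sfS_a}^{\sfW_a}1=\sum_{i=0}^a\one_i\,\varepsilon_{a-i}\in\cW_a .
\end{equation}
Then $\rho_a^\perp A$ is the space of $\sfS_a$-invariants of $A$, as a representation of
$\sfW_{l-a}$. It is zero if $a>l$.

\begin{prop}\label{prop:compat}
For every representation $A$ of $\sfW_l$, we have $\ee_a\pi_A\cong\pi_{\rho_a^\perp A}$
and $\ff_a\pi_A\cong\pi_{\rho_aA}$.
\end{prop}

\begin{proof}
We may assume that $A$ is irreducible. Then $\ff_a\pi_A\subset I_{l+a}$ and
$\ee_a\pi_A\subset\ee^aI_l$. By Lemma~\ref{lem:mackey}, $\ee^aI_l$ is a multiple of
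$I_{l-a}$ if $a\leq l$, and is zero if $a>l$. So all constituents lie in the series of
$\sigma$. By adjunction, it remains to show that for $a\leq l$ and
$B\in\Irr(\sfW_{l-a})$ the multiplicity of $\pi_B$ in $\ee_a\pi_A$ is
$\inn{\rho_aB}{A}$.

By \S\ref{ss:operators}, $(\ee_a\pi_A)_{\sigma_{l-a}}$ is the subspace of
$(\pi_A)_{\sigma_l}$ on which $\cT_{s_1},\dots,\cT_{s_{a-1}}$ act by $q$, and $\cH_{l-a}$
acts on it through the last $l-a$ generators. Let $\sfK$ be the parabolic subalgebra
attached to $\sfS_a\times\sfW_{l-a}$. Make $\sfL_\mu(B)$ a $\sfK$-module by letting
$\sfT_{s_1},\dots,\sfT_{s_{a-1}}$ act by $\nu$. The multiplicity in question is then the
dimension of the space of $\sfK_{\nu=q}$-homomorphisms from $\sfL_\mu(B)_{\nu=q}$ to
$\sfL_\mu(A)_{\nu=q}$. By \ref{D2} it may be computed at $\nu=1$, where it equals
$\inn{\rho_aB}{A}$.
\end{proof}

\section{Multiplicity space as a bilinear form}

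Define a $\bZ$-bilinear form $m$ on $\cW$ by
\[
m(A,B)=\dim\Hom_{G_l\times G'_{l'}}(\pi_A\boxtimes\pi'_B,\,\omega_{l,l'})
\]
for representations $A$ of $\sfW_l$ and $B$ of $\sfW_{l'}$. Then
\begin{equation}\label{eq:Mdec}
\cM_{l,l'}\cong\bigoplus_{A\in\Irr(\sfW_l)}\ \bigoplus_{B\in\Irr(\sfW_{l'})}
\bigl(\sfL_\mu(A)_{\nu=q}\boxtimes\sfL_{-1-\mu}(B)_{\nu=q}\bigr)^{\oplus m(A,B)} .
\end{equation}

\subsection{The recursion}
Call a bilinear form $n$ on $\cW$ \emph{recursive} if, for all $a\geq1$ and
$A,B\in\cW$,
\begin{equation}\label{eq:rec}
n(\rho_aA,B)=\sum_{k=0}^an(A,\rho_k^\perp B),\qquad
n(A,\rho_aB)=\sum_{k=0}^an(\rho_k^\perp A,B).
\end{equation}

\begin{prop}\label{prop:rec}
The form $m$ is recursive.
\end{prop}

\begin{proof}
Adjunction and Proposition~\ref{prop:kudla} give
\[
\Hom(\ff_a\pi_A\boxtimes\pi'_B,\,\omega_{l+a,l'})\cong
\Hom(\pi_A\boxtimes\pi'_B,\,\ee_a\omega_{l+a,l'})\cong
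\bigoplus_{k=0}^a\Hom(\pi_A\boxtimes\ee'_k\pi'_B,\,\omega_{l,l'-k}).
\]
By Proposition~\ref{prop:compat}, this is the first identity in \eqref{eq:rec}. The
second follows by symmetry.
\end{proof}

Let $\cW^+=\Lambda\times1\subset\cW$ be the subring spanned by the representations
inflated from symmetric groups.

\begin{lemma}\label{lem:unique}
A recursive form that vanishes on $\cW^+\times\cW^+$ is zero.
\end{lemma}

\begin{proof}
The ring $\cW$ is generated by $\cW^+$ and the $\varepsilon_a$. Equation \eqref{eq:rho}
expresses $\varepsilon_a$ through $\rho_a$, $\cW^+$ and the $\varepsilon_i$ with $i<a$. So
$\cW$ is also generated by $\cW^+$ and the $\rho_a$, and
\[
\cW_l=(\cW^+\cap\cW_l)+\sum_{a=1}^l\rho_a\cW_{l-a}.
\]
By \eqref{eq:rec} and induction on $l+l'$, the form vanishes on $\cW_l\times\cW_{l'}$.
\end{proof}

\subsection{The values of $m$ on $\cW^+$}

\begin{lemma}\label{lem:11}
We have $m(\one_0,\one_0)=1$ and
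$m(\one_1,\one_0)=m(\one_0,\one_1)=m(\one_1,\one_1)=0$.
\end{lemma}

\begin{proof}
The first value is $\dim\cM_{0,0}$. The characters $\one_1$ and $\varepsilon_1$
correspond to the eigenvalues $q^\mu$ and $-1$ of $\cT_{t_1}$. So the next two values
are given by \eqref{eq:M10}, its analogue for $\cM_{0,1}$, and Remark~\ref{rem:norm}.
Since $\rho_1=\one_1+\varepsilon_1$, the recursion gives
\[
m(\one_1,\one_1)+m(\one_1,\varepsilon_1)=m(\one_1,\one_0)+m(\one_0,\one_0)=1 .
\]
It remains to show that $m(\one_1,\varepsilon_1)>0$.

Let $\phi$ span $\cM_{0,1}$, and let $Fv'\subset V'_1$ be the line stabilized by $P'_1$.
By the analogues of \eqref{eq:M10} and \ref{W3} for $V'$, the values of $\phi$ are fixed
by $V\otimes Fv'$. Embed $\omega_{0,1}$ in $\ee\,\omega_{1,1}$ as the functions on $V'_1$
supported at $0$, and let $\Phi\in\cM_{1,1}$ be the image of $\phi$. The embedding is
$G'_1$-equivariant, so $\cT'_{t_1}\Phi=-\Phi$.

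Now evaluate at $v'$. Every function in the image of $\Phi$ vanishes there. By
Lemma~\ref{lem:rankone}, on the other hand, the composite of $\cT_{t_1}\Phi$ with
evaluation at $v'$ is a non-zero multiple of $\phi$. Hence $(\cT_{t_1}+1)\Phi\neq0$. On
this vector $\cT_{t_1}$ acts by $q^\mu$ and $\cT'_{t_1}$ acts by $-1$, so
$m(\one_1,\varepsilon_1)>0$.
\end{proof}

\begin{prop}\label{prop:vanish}
If $A\in\Irr(\sfW_l)$ and $B\in\Irr(\sfW_{l'})$ lie in $\cW^+$ and $l+l'>0$, then
$m(A,B)=0$.
\end{prop}

\begin{proof}
Take a counterexample with $l+l'$ minimal. By symmetry we may assume that $l\geq1$.
The operator $\rho_1^\perp$ is restriction to the Weyl group of rank one less, and it
preserves $\cW^+$. Choose an irreducible constituent $A_1$ of $\rho_1^\perp A$. Then $A$
is a constituent of $\rho_1A_1$. Since multiplicities are non-negative,
\[
0<m(A,B)\leq m(\rho_1A_1,B)=m(A_1,B)+m(A_1,\rho_1^\perp B).
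\]
The two pairs on the right lie in $\cW^+\times\cW^+$ and have degrees $(l-1,l')$ and
$(l-1,l'-1)$. By minimality, one of these degrees is $(0,0)$. So $(A,B)$ is
$(\one_1,\one_0)$ or $(\one_1,\one_1)$, contrary to Lemma~\ref{lem:11}.
\end{proof}

\section{The generic module and its specializations}

\subsection{The multiplicities at $\nu=1$}
For $A\in\cW_l$ and $B\in\cW_{l'}$, let $m_0(A,B)$ be the scalar product of
$A\boxtimes B$ with the right-hand side of \eqref{eq:model}. Put
$\theta=\sum_{i\geq0}\varepsilon_i^\perp$. The characters of $\sfW_k$ are real, so
Frobenius reciprocity gives
\begin{equation}\label{eq:m0}
m_0(A,B)=\sum_{k=0}^{\min\{l,l'\}}
\bigl\langle\,\overline{\varepsilon_{l-k}^\perp A},\ \varepsilon_{l'-k}^\perp B\bigr\rangle
=\inn{\overline{\theta A}}{\theta B}.
\end{equation}

\begin{prop}\label{prop:equal}
We have $m=m_0$.
\end{prop}

\begin{proof}
On $\Lambda\otimes\Lambda$, the operator $\theta$ is $1\otimes\sum_i\sfX_i^*$. The operator
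$\sum_i\sfX_i^*$ is the substitution $f(z_1,z_2,\dots)\mapsto f(1,z_1,z_2,\dots)$
\cite[I.5]{Mac}. Hence $\theta$ is a ring homomorphism which fixes $\cW^+$ and sends
$\varepsilon_a$ to $\sum_{k\leq a}\varepsilon_k$. By \eqref{eq:rho}, we have
$\theta\rho_a=\sum_{k\leq a}\rho_k$ and $\overline{\rho_k}=\rho_k$. Since $\theta$ commutes
with $\rho_k^\perp$,
\[
m_0(\rho_aA,B)=\sum_{k=0}^a\inn{\rho_k\,\overline{\theta A}}{\theta B}
=\sum_{k=0}^a\inn{\overline{\theta A}}{\theta\rho_k^\perp B}
=\sum_{k=0}^am_0(A,\rho_k^\perp B).
\]
As $m_0$ is symmetric, it is recursive.

For irreducible $\alpha,\beta\in\Lambda$, we have
$m_0(\alpha\times1,\beta\times1)=\inn{1\times\alpha}{\beta\times1}$. This is $1$ if
$\alpha=\beta=1$, and $0$ otherwise. So $m$ and $m_0$ agree on $\cW^+\times\cW^+$, by
Lemma~\ref{lem:11} and Proposition~\ref{prop:vanish}. Now apply Lemma~\ref{lem:unique}
to $m-m_0$.
\end{proof}

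\begin{remark}
The computation in Lemma~\ref{lem:11} cannot be omitted. The form
$\inn{\theta A}{\theta B}$ is also recursive, is non-negative on representations, and
agrees with $m_0$ when $l=0$ or $l'=0$. Its value at $(\one_1,\one_1)$ is $1$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
Define
\[
\sfM=\bigoplus_{A\in\Irr(\sfW_l)}\ \bigoplus_{B\in\Irr(\sfW_{l'})}
\bigl(\sfL_\mu(A)\otimes_R\sfL_{-1-\mu}(B)\bigr)^{\oplus m_0(A,B)} .
\]
This module depends only on $(\mu,l,l')$. By \ref{D1} and the definition of $m_0$, it is
free of finite rank over $R$ and satisfies (b). Property (a) follows from
\eqref{eq:Mdec} and Proposition~\ref{prop:equal}. \qed

\subsection{Proof of Corollary~\ref{cor:AMR}}
For $A=\alpha\times\beta$, Proposition~\ref{prop:equal} and \eqref{eq:m0} give
\[
m(A,B)=\sum_{k=0}^{\min\{l,l'\}}
\bigl\langle\varepsilon_{l'-k}\cdot(\sfX^*_{l-k}(\beta)\times\alpha),\,B\bigr\rangle
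=\sum_{k=0}^{\min\{l,l'\}}
\bigl\langle\sfX^*_{l-k}(\beta)\times\sfX_{l'-k}(\alpha),\,B\bigr\rangle .
\]
The degree of the second factor of $B$ determines $k$, so at most one term is non-zero.
By Pieri's rule, that term is at most $1$. \qed

\subsection{Comparison with earlier proofs}\label{ss:compare}
The closest work is \cite{MQZ}, where Theorem~\ref{thm:main} and the notion of theta
cuspidality originate. Kudla's formula is used there too, to describe $\cM_{l,l'}$ under
all generators except $\cT_{t_l}$. The action of that last generator is then computed in
arbitrary rank by an analysis of orbits, which takes up most of \S4 and both appendices
of that paper. The generic relations are verified by producing examples over infinitely
many fields. Here these steps are replaced by Lemmas~\ref{lem:unique} and~\ref{lem:11}
and Proposition~\ref{prop:vanish}, together with the existence of Specht modules. In
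exchange, we do not obtain the matrices of the generators in the orbit basis.

The idea of finding the Hecke parameter from the eigenvalue on $\cM_{1,0}$ and the
constant term of $T^2$ is taken from \cite[\S3]{MQZ}. Our version needs neither a second
Witt tower nor the value of the Weil index. The conservation relation for first
occurrence indices, which \cite{MQZ} treats together with the theorem, is not used or
reproved here.

Pan \cite{Pan} starts from the uniform projection of the Weil character and removes the
projection by means of Lusztig's cells. He also uses the non-negativity of
multiplicities, in order to solve the linear equations that result. Kriz \cite{Kr}
computes the correspondence by extending results from the stable ranges through
interpolated categories. For the unipotent principal series, Ma, Qiu, Yun and Zou
\cite{MQYZ} describe the module by Springer theory.

Several of our tools are borrowed. Induction on the rank through Kudla's formula is a
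standard device in the $p$-adic theory \cite{Ku,GT}. The relation in the proof of
Lemma~\ref{lem:mackey} is a Heisenberg relation of the kind categorified by Li, Shan and
Zhang \cite{LSZ}, who also relate their induction and restriction functors to the theta
correspondence. Arguing in $\cW$ by adjunction and positivity follows the method of
Zelevinsky \cite{Z}.

\begin{thebibliography}{MQYZ}

\bibitem[AMR]{AMR} A.-M. Aubert, J. Michel and R. Rouquier,
\emph{Correspondance de Howe pour les groupes r\'eductifs sur les corps finis},
Duke Math. J. \textbf{83} (1996), 353--397.

\bibitem[DJMa]{DJMa} R. Dipper, G. James and A. Mathas,
\emph{Cyclotomic $q$-Schur algebras}, Math. Z. \textbf{229} (1998), 385--416.

\bibitem[DJMu]{DJM} R. Dipper, G. James and E. Murphy,
\emph{Hecke algebras of type $B_n$ at roots of unity},
Proc. London Math. Soc. (3) \textbf{70} (1995), 505--528.

\bibitem[GT]{GT} W. T. Gan and S. Takeda,
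\emph{A proof of the Howe duality conjecture},
J. Amer. Math. Soc. \textbf{29} (2016), 473--493.

\bibitem[GP]{GP} M. Geck and G. Pfeiffer,
\emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras},
London Math. Soc. Monographs (N.S.) 21, Oxford University Press, 2000.

\bibitem[Ger]{Ger} P. G\'erardin,
\emph{Weil representations associated to finite fields},
J. Algebra \textbf{46} (1977), 54--101.

\bibitem[HL]{HL} R. B. Howlett and G. I. Lehrer,
\emph{Induced cuspidal representations and generalised Hecke rings},
Invent. Math. \textbf{58} (1980), 37--64.

\bibitem[Kr]{Kr} S. Kriz,
\emph{Howe duality over finite fields III: Full computation and the Gurevich--Howe
conjectures}, arXiv:2506.22986.

\bibitem[Ku]{Ku} S. S. Kudla,
\emph{On the local theta-correspondence},
Invent. Math. \textbf{83} (1986), 229--255.

\bibitem[LSZ]{LSZ} P. Li, P. Shan and J. Zhang,
\emph{Categorical action for finite classical groups and its applications:
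characteristic $0$}, arXiv:2311.15229.

\bibitem[MQYZ]{MQYZ} J.-J. Ma, C. Qiu, Z. Yun and J. Zou,
\emph{Theta correspondence and Springer correspondence}, arXiv:2512.13020.

\bibitem[MQZ]{MQZ} J.-J. Ma, C. Qiu and J. Zou,
\emph{Generic Hecke algebra and theta correspondence over finite fields},
arXiv:2208.00431; published in Adv. Math. Numbering refers to the arXiv version.

\bibitem[Mac]{Mac} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger,
\emph{Correspondances de Howe sur un corps $p$-adique},
Lecture Notes in Math. 1291, Springer, 1987.

\bibitem[Pan]{Pan} S.-Y. Pan,
\emph{Howe correspondence of unipotent characters for a finite
symplectic/even-orthogonal dual pair}, arXiv:1901.00623.

\bibitem[Z]{Z} A. V. Zelevinsky,
\emph{Representations of finite classical groups: a Hopf algebra approach},
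Lecture Notes in Math. 869, Springer, 1981.

\end{thebibliography}

\end{document}
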